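\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of Calder\'on--Zygmund estimates]{A short proof of interior Calder\'on--Zygmund estimates for parabolic equations of $p$-Laplacian type with solution-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.~Nguyen's interior gradient estimate for bounded weak solutions of
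$u_t=\dv\A(x,t,u,Du)+\dv(|\F|^{p-2}\F)+f$ with $p>2n/(n+2)$. On each intrinsic cylinder the solution is compared with just one auxiliary function. The proof needs neither a compactness argument nor higher integrability of gradients, and it treats degenerate and singular equations together. It also shows that uniform continuity of $\A$ in $u$ is enough, and that the admissible mean oscillation of $\A$ in $x$ does not depend on the size of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and $p>2n/(n+2)$. For $\bar z=(\bar x,\bar t)$ put $Q_r(\bar z)=B_r(\bar x)\times(\bar t-r^2,\bar t+r^2)$, and let $Q_r=Q_r(0)$. This paper concerns the integrability of $Du$ for bounded weak solutions of
\begin{equation}\label{pde}
u_t=\dv\A(z,u,Du)+\dv(|\F|^{p-2}\F)+f\quad\text{in }Q_6 .
\end{equation}
Here $\K\subset\R$ is an open interval and $\A:Q_6\times\overline\K\times\R^n\to\R^n$ is a Carath\'eodory map which vanishes at $\xi=0$ and is differentiable in $\xi\ne0$. For a.e.\ $z$ and all values of the other variables we require
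\begin{gather}
\langle\partial_\xi\A(z,u,\xi)\zeta,\zeta\rangle\ge\Lambda^{-1}(\mu^2+|\xi|^2)^{\frac{p-2}2}|\zeta|^2,
\qquad
|\partial_\xi\A(z,u,\xi)|\le\Lambda(\mu^2+|\xi|^2)^{\frac{p-2}2},\label{ell}\\
|\A(z,u_1,\xi)-\A(z,u_2,\xi)|\le\omega(|u_1-u_2|)\,(1+|\xi|^{p-1}),\label{mod}
\end{gather}
where $\Lambda>0$, $\mu\in[0,1]$, and $\omega:[0,\infty)\to[0,\infty)$ is concave and nondecreasing with $\omega(0+)=0$. For a ball $B\subset\R^n$ set
\[
\A_B(t,u,\xi)=\fint_B\A(x,t,u,\xi)\,dx,\qquad
\Theta_B(x,t)=\sup_{u\in\overline\K}\,\sup_{\xi\in\R^n}\frac{|\A(x,t,u,\xi)-\A_B(t,u,\xi)|}{1+|\xi|^{p-1}} .
\]
We denote by $[\A]$ the supremum of $\fint_{B\times I}\Theta_B\,dz$ over all cylinders $B\times I\subset Q_6$ whose center lies in $Q_3$.

For fields that do not depend on $u$, the Calder\'on--Zygmund theory of such equations goes back to Acerbi and Mingione \cite{AM}; see also \cite{Bo,BOR}. Nguyen \cite{N} allowed Lipschitz dependence on $u$ for bounded solutions. His proof passes through two successive comparison problems, each handled by compactness. It also uses a comparison principle, higher integrability in the spirit of Kinnunen and Lewis \cite{KL}, and gradient bounds for equations with H\"older coefficients. In the elliptic case, Byun, Palagachev and Shin \cite{BPS1} replaced compactness by direct estimates and allowed H\"older dependence on $u$. They use three successive comparison problems, higher integrability, and H\"older continuity of the first comparison function. The same authors obtained a parabolic counterpart in \cite{BPS2} by means of an intrinsic maximal function.\footnote{We cite \cite{BPS2} for its announced results and method. The step-by-step comparisons in this introduction refer to \cite{N,BPS1,Bo}.}

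Our aim is a simpler proof of the theorem of \cite{N}. We use the exponents
\[
\frac pd=\min\Big\{2,\frac{(n+2)p-2n}{2}\Big\},\qquad
\bar p=\frac{p(n+2)}n,\qquad
\bar p'=\frac{p(n+2)}{p(n+2)-n},\qquad
\hat p=\frac{p(n+2)-n}{p(n+1)-n}.
\]
Thus $d=p/2$ for $p\ge2$, and $d=2p/((n+2)p-2n)$ for $p<2$.

\begin{theorem}\label{main}
For every $q>1$ there is $\delta=\delta(n,p,q,\Lambda)>0$ with the following property. Suppose that $\A$ satisfies \eqref{ell}, \eqref{mod} and $[\A]\le\delta^p$. Then every weak solution of \eqref{pde} with $\|u\|_{L^\infty(Q_4)}\le M_0$ satisfies
\[
\int_{Q_3}|Du|^{pq}dz\le C\bigg\{\Big(1+\int_{Q_4}|Du|^pdz\Big)^{1+d(q-1)}+\int_{Q_4}|\F|^{pq}dz+\Big(\int_{Q_4}|f|^{\bar p'q}dz\Big)^{\hat p}\bigg\},
\]
where $C$ depends only on $n,p,q,\Lambda,M_0$ and $\omega$.
\end{theorem}

This contains \cite[Theorem~1.1]{N}. Indeed, the Lipschitz condition assumed there gives \eqref{mod} with $\omega(r)=2^{p-1}\Lambda r$, the other hypotheses are the same, and our right-hand side is at most a constant times the one in \cite{N}. In addition, $\delta$ is now independent of $M_0$, and $\omega$ is arbitrary.

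To describe the proof, consider an intrinsic cylinder of radius $\rho$ on which $|Du|$ has mean size at most $\lambda$. We must approximate $Du$ there by a function bounded by a multiple of $\lambda$. We fix a \emph{small} number $\kappa$ and distinguish two cases.
\begin{enumerate}
\item If $\lambda\rho>\kappa$, the rescaled solution is bounded by $M_0/\kappa$ on a very large cylinder. The classical H\"older estimate then forces its gradient to be almost zero on the unit cylinder. No coefficient is frozen.
\item If $\lambda\rho\le\kappa$, Poincar\'e's inequality on time slices shows that the dependence on $u$ adds only a small mean oscillation. We freeze $x$ and $u$ in a single step. The resulting error is usually controlled by the higher integrability of an intermediate solution, as in \cite{Bo,N,BPS1}. We express it instead through the gradient of the frozen solution, which is bounded away from the parabolic boundary. The boundary layer is removed by a logarithmic cut-off, Hardy's inequality, and a good choice of the initial time.
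\end{enumerate}
The only regularity results we quote are the two classical estimates for homogeneous equations in Subsection~\ref{classical}. Both are also needed in \cite{N}.

Several ideas are borrowed. The intrinsic cylinders are DiBenedetto's \cite{D}. The level set argument is that of Caffarelli and Peral \cite{CP}, with a stopping time as in \cite{KL,AM} and the intrinsic maximal function of \cite{BPS2,BPaS}. Leaving $u$ inside the coefficient, and using the H\"older continuity of the comparison function on a large domain, comes from \cite{BPS1}. Large values of $\lambda\rho$ are already treated separately in \cite{N,BPS1}, but the remaining range there still requires the whole chain of comparisons. What we add is the small threshold, which separates the two mechanisms completely, and the freezing argument in (2).

Section~\ref{pre} contains the preliminaries and the comparison estimate that serves both cases. Section~\ref{level} reduces $L^{pq}$ bounds to an approximation property, without using the equation. Section~\ref{approx} verifies this property and ends with the proof of Theorem~\ref{main}.

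\section{Preliminary results}\label{pre}

Unless further dependence is indicated, $C$ denotes constants depending only on $n,p,\Lambda$. We omit $dz$ from space-time integrals.

\subsection{Vector fields and weak solutions}
For $s\in[0,1]$, let $\cS_s$ be the class of Carath\'eodory fields $a(z,\xi)$ that vanish at $\xi=0$, are differentiable in $\xi\ne0$, and satisfy \eqref{ell} with $s$ in place of $\mu$. Let $\cS=\bigcup_{s\in[0,1]}\cS_s$. Integration along segments gives, for $a\in\cS_s$, the standard bounds
\begin{equation}\label{growth}
|a(z,\xi)|\le C(s+|\xi|)^{p-1},\qquad
\langle a(z,\xi)-a(z,\zeta),\xi-\zeta\rangle\ge C^{-1}(s+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2 .
\end{equation}
It follows that, for every $\tau>0$,
\begin{equation}\label{mono}
|\xi-\zeta|^p\le\tau(s+|\xi|)^p+C_\tau\langle a(z,\xi)-a(z,\zeta),\xi-\zeta\rangle .
\end{equation}
Indeed, if $|\xi-\zeta|^p>\tau(s+|\xi|)^p$, then $|\xi-\zeta|\le s+|\xi|+|\zeta|\le(1+2\tau^{-1/p})|\xi-\zeta|$, and \eqref{growth} applies.

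A weak solution of \eqref{pde} is a function $u\in C((-36,36);L^2(B_6))\cap L^p(-36,36;W^{1,p}(B_6))$ with values in $\overline\K$ that satisfies the equation in distributions. On smaller cylinders $P=B\times(t_0,t_1)$ we consider equations
\begin{equation}\label{aux}
u_t=\dv\big(a(z,Du)+H\big)+f,\qquad a\in\cS,
\end{equation}
whose weak solutions are taken in $C([t_0,t_1];L^2(B))\cap L^p(t_0,t_1;W^{1,p}(B))$. We measure the data by
\[
\cD(P)=\|H\|_{L^{p'}(P)}+\|f\|_{L^{\bar p'}(P)},\qquad p'=p/(p-1).
\]
Test functions involving the solution are justified by Steklov averages as usual.

\subsection{Classical estimates}\label{classical}
The following is \cite[Theorem~1.1 of Chapters III and IV]{D}; for $p=2$ see \cite[Chapter~V]{LSU}.

\begin{theorem}[H\"older estimate]\label{holder}
Let $a\in\cS$, and let $w$ be a weak solution of $w_t=\dv a(z,Dw)$ in $Q_1$ with $|w|\le M$. Then $|w(z)-w(z')|\le C_M|z-z'|^\gamma$ for $z,z'\in Q_{1/2}$, where $C_M$ and $\gamma>0$ depend only on $n,p,\Lambda,M$.
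\end{theorem}

Next is the gradient bound of DiBenedetto and Friedman \cite{DF}, \cite[Chapter~VIII]{D}. For general fields that are measurable in time, it is the $x$-independent case of \cite[Theorem~1.1]{KM}.

\begin{theorem}[Lipschitz estimate]\label{lip}
Let $b=b(t,\xi)\in\cS$ be independent of $x$, and let $v$ be a weak solution of $v_t=\dv b(t,Dv)$ in $Q_r(z)$. Then
\[
\|Dv\|_{L^\infty(Q_{r/2}(z))}\le C\Big(\fint_{Q_r(z)}(1+|Dv|^p)\Big)^{d/p}.
\]
\end{theorem}

We also use Hardy's inequality (see, e.g., \cite{MMP}),
\begin{equation}\label{hardy}
\int_{B_2}\frac{|m|^p}{(2-|x|)^p}\,dx\le C\int_{B_2}|Dm|^p\,dx,\qquad m\in W^{1,p}_0(B_2),
\end{equation}
and the embedding \cite[Chapter~I, Proposition~3.1]{D}. For $m\in L^\infty(t_0,t_1;L^2(B))\cap L^p(t_0,t_1;W_0^{1,p}(B))$ it gives
\begin{equation}\label{embed}
\|m\|_{L^{\bar p}(P)}\le C\Big(\sup_t\int_Bm^2\,dx+\int_P|Dm|^p\Big)^{\vartheta},\qquad\vartheta=\frac{n+p}{p(n+2)}<1 .
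\end{equation}

\subsection{A comparison estimate}

\begin{lemma}\label{comp}
Let $a,b\in\cS$, and let $u$ solve \eqref{aux} in $P=B\times(t_0,t_1)$ with $\cD:=\cD(P)\le1$. There is a weak solution $v$ of $v_t=\dv b(z,Dv)$ in $P$ such that $m=u-v$ belongs to $L^p(t_0,t_1;W^{1,p}_0(B))$ and vanishes at $t_0$. With $P_T=B\times(t_0,T)$ for $t_0<T\le t_1$, the following hold.
\begin{enumerate}
\item[(i)] $\displaystyle\int_{P_T}|Dm|^p\le C\int_{P_T}(1+|Du|^p)+C\cD$.
\item[(ii)] If $\int_P(1+|Du|^p)\le E$, then for every Lipschitz function $\eta:B\to[0,1]$ and every $\tau>0$,
\[
\int_{P_T}\eta|Dm|^p\le\tau+C_{\tau,E}\Big(\cD+\|mD\eta\|_{L^p(P)}+\int_{P_T}\eta\,|a(z,Dv)-b(z,Dv)|\,|Dm|\Big).
\]
\item[(iii)] If $|u|\le M$, then $|v|\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for $m$ with zero initial and lateral values solving
\begin{equation}\label{meq}
m_t=\dv\beta(z,Dm)+f,\qquad\beta(z,\xi):=a(z,Du)+H-b(z,Du-\xi).
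\end{equation}
Then $v=u-m$ solves the required equation. The field $\beta$ is monotone in $\xi$. By \eqref{growth}, \eqref{mono} and Young's inequality,
\[
|\beta(z,\xi)|\le C(1+|Du|+|\xi|)^{p-1}+|H|,\qquad
\langle\beta(z,\xi),\xi\rangle\ge C^{-1}|\xi|^p-C(1+|Du|^p+|H|^{p'}).
\]
Testing \eqref{meq} with $\eta m$, we see that any solution satisfies
\begin{equation}\label{energy}
\frac12\int_B\eta\,m(x,T)^2dx+\int_{P_T}\langle\beta(z,Dm),D(\eta m)\rangle=\int_{P_T}\eta fm .
\end{equation}
Take $\eta=1$ and put $X=\sup_{t\le T}\int_Bm^2dx+\int_{P_T}|Dm|^p$. By \eqref{embed},
\[
X\le C\int_{P_T}(1+|Du|^p)+C\cD^{p'}+C\cD X^\vartheta .
\]
Since $\vartheta<1$ and $\cD\le1$, Young's inequality gives
\begin{equation}\label{X}
X\le C\int_{P_T}(1+|Du|^p)+C\cD ,
\end{equation}
which contains (i).

For bounded $f$, a solution of \eqref{meq} exists by the theory of monotone coercive operators \cite[Chapters~2 and~3]{L}; note that $W^{1,p}_0(B)\subset L^2(B)$. For general $f$, let $m_k$ be the solutions corresponding to the truncations $f_k$ of $f$. They satisfy \eqref{X}, so they are bounded in $L^{\bar p}(P)$. Test the difference of two equations with $m_k-m_l$. The right-hand side is at most $\|f_k-f_l\|_{L^{\bar p'}}\|m_k-m_l\|_{L^{\bar p}}$, which tends to zero. By \eqref{mono} for $b$, the sequence is therefore Cauchy in $C([t_0,t_1];L^2)\cap L^p(t_0,t_1;W^{1,p}_0)$, and its limit solves \eqref{meq}.

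For (ii), estimates \eqref{X} and \eqref{embed} bound $\|Dm\|_{L^p}$, $\|m\|_{L^{\bar p}}$ and $\|\beta(\cdot,Dm)\|_{L^{p'}}$ by $C_E$. Write
\[
\beta(z,Dm)=[a(z,Du)-a(z,Dv)]+[a(z,Dv)-b(z,Dv)]+H .
\]
Then \eqref{energy} and H\"older's inequality yield
\[
\int_{P_T}\eta\langle a(z,Du)-a(z,Dv),Dm\rangle\le\int_{P_T}\eta\,|a(z,Dv)-b(z,Dv)|\,|Dm|+C_E\big(\cD+\|mD\eta\|_{L^p(P)}\big).
\]
Now apply \eqref{mono} with $\xi=Du$, $\zeta=Dv$, and $\tau/(2^pE)$ in place of $\tau$.

For (iii), test the equation for $v$ with $(v-M)_+$ and $(-v-M)_+$. Both vanish on the parabolic boundary, and $\langle b(z,\xi),\xi\rangle\ge0$, so both are zero.
\end{proof}

\begin{remark}\upshape
It is enough to know Theorem~\ref{lip} for fields that are smooth in $\xi$. Indeed, mollify $b\in\cS_s$ in $\xi$ at scale $\e$ and subtract the value at $\xi=0$. The resulting field $b_\e$ lies in $\cS_{\max\{s,\e\}}$, with $C\Lambda$ in place of $\Lambda$, and $|b_\e-b|\le o(1)(1+|\xi|^{p-1})$. By Lemma~\ref{comp}(ii) with $\eta=1$, the gradients of the corresponding solutions converge to $Dv$ in $L^p$, so the estimate passes to the limit.
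\end{remark}

\section{A conditional estimate without PDEs}\label{level}

\subsection{Intrinsic cylinders}
For $\lambda\ge1$, the $\lambda$-cylinders are the sets
\[
Q^\lambda_\rho(\bar z)=B_\rho(\bar x)\times(\bar t-\lambda^{2-p}\rho^2,\ \bar t+\lambda^{2-p}\rho^2).
\]
They are the balls of the metric $\max\{|x-x'|,\lambda^{(p-2)/2}|t-t'|^{1/2}\}$, and their measure is $|Q_1|\lambda^{2-p}\rho^{n+2}$. Let $\cM_\lambda g(z)$ be the supremum of $\fint_Q|g|$ over all $\lambda$-cylinders $Q$ containing $z$. Vitali's covering lemma gives the usual bounds
\begin{equation}\label{weak}
|\{\cM_\lambda g\ge\ell\}|\le\frac{C(n)}\ell\int|g|,\qquad
|\{\cM_\lambda g>2\ell\}|\le\frac{C(n)}\ell\int_{\{|g|>\ell\}}|g|\qquad(\ell>0).
\end{equation}
The exponent $d$ enters through one observation. If $K\ge1$ and $r=\rho\max\{1,K^{(2-p)/2}\}$, then
\begin{equation}\label{geom}
Q^{K\lambda}_\rho(z)\subset Q^\lambda_r(z)\qquad\text{and}\qquad|Q^\lambda_r(z)|=K^{p-p/d}\,|Q^{K\lambda}_\rho(z)| .
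\end{equation}
Indeed, the ratio of the measures is $K^{p-2}$ if $p\ge2$, and $K^{n(2-p)/2}$ if $p<2$. In particular, $\cM_{K\lambda}g\le K^{p-p/d}\cM_\lambda g$.

\subsection{From approximation to integrability}

\begin{definition}\label{prop}\upshape
Let $G\in L^p(Q_4;\R^n)$ and $0\le h\in L^1(Q_4)$, both extended by zero. Let $N\ge1$, $R\ge2$ and $\e,\sigma>0$. The pair $(G,h)$ has the \emph{approximation property} with constants $(N,\e,R,\sigma)$ if the following holds. Whenever $\bar z\in Q_3$, $\lambda\ge R$, $Q^\lambda_{R\rho}(\bar z)\subset Q_1(\bar z)$, and
\begin{equation}\label{hyp}
\fint_{Q^\lambda_r(\bar z)}|G|^p\le\lambda^p,\qquad\fint_{Q^\lambda_r(\bar z)}h\le\sigma\lambda^p\qquad\text{for all }r\ge\rho,
\end{equation}
there is a measurable $V:Q^\lambda_\rho(\bar z)\to\R^n$ with
\[
|V|\le N\lambda\qquad\text{and}\qquad\fint_{Q^\lambda_\rho(\bar z)}|G-V|^p\le\e\lambda^p .
\]
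\end{definition}

\begin{theorem}\label{cond}
Given $q>1$ and $N\ge1$, there is $\e=\e(n,p,q,N)>0$ such that the approximation property with constants $(N,\e,R,\sigma)$ implies
\[
\int_{Q_3}|G|^{pq}\le C\bigg\{\Big(1+\int_{Q_4}|G|^p\Big)^{1+d(q-1)}+\int_{Q_4}h^q\bigg\},\qquad C=C(n,p,q,N,R,\sigma).
\]
\end{theorem}

\begin{proof}
Put $g=|G|^p$, $E=1+\int g$, $L=\max\{8^{n+2},(2N)^p\}$ and $K=L^{d/p}$. Let $\lambda_0=C_0E^{d/p}$, where $C_0\ge R$ is fixed so that $C_0^{p/d}|Q_1|\ge(7R)^{n+2}$. Define
\[
U(\lambda)=\{z\in Q_3:\cM_\lambda g(z)\ge\lambda^p\}.
\]
We claim that, for $\lambda\ge\lambda_0$,
\begin{equation}\label{good}
|U(K\lambda)|\le C_1\e\,|U(\lambda)|+|\{\cM_\lambda h>\sigma\lambda^p\}|,\qquad C_1=C_1(n).
\end{equation}
By \eqref{geom}, $\cM_\lambda g\ge K^{p/d}\lambda^p=L\lambda^p$ on $U(K\lambda)$. So it suffices to prove $|S|\le C_1\e|U(\lambda)|$ for
\[
S=\{z\in Q_3:\cM_\lambda g(z)\ge L\lambda^p,\ \cM_\lambda h(z)\le\sigma\lambda^p\}.
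\]

Let $z\in S$. Since $L>2^{n+2}$, the mean of $g$ over some $\lambda$-cylinder centered at $z$ exceeds $\lambda^p$. These means are continuous in the radius and tend to zero at infinity. Hence there is $\rho_z>0$ such that
\begin{equation}\label{stop}
\fint_{Q^\lambda_{\rho_z}(z)}g=\lambda^p,\qquad\fint_{Q^\lambda_r(z)}g\le\lambda^p\quad\text{for }r\ge\rho_z .
\end{equation}
In particular $|Q^\lambda_{\rho_z}(z)|\le E\lambda^{-p}$. Apply \eqref{geom} with $(1,\lambda)$ in place of $(\lambda,K)$. It shows that $Q^\lambda_{7R\rho_z}(z)$ lies in a concentric standard cylinder of measure at most $(7R)^{n+2}E\lambda^{-p/d}\le|Q_1|$. Thus
\begin{equation}\label{inside}
Q^\lambda_{7R\rho_z}(z)\subset Q_1(z).
\end{equation}

By Vitali's lemma, there are countably many disjoint cylinders $P_i=Q^\lambda_{\rho_i}(z_i)$, with $z_i\in S$ and $\rho_i=\rho_{z_i}$, whose dilates $5P_i=Q^\lambda_{5\rho_i}(z_i)$ cover $S$. By \eqref{stop}, \eqref{inside} and the definition of $S$, the approximation property provides a function $V_i$ on $7P_i$.

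Let $y\in S\cap5P_i$, and consider a $\lambda$-cylinder of radius $r$ containing $y$. If $r\ge\rho_i$, it lies in $Q^\lambda_{7r}(z_i)$, so the mean of $g$ over it is at most $7^{n+2}\lambda^p<L\lambda^p$. If $r<\rho_i$, it lies in $7P_i$, where $g\le2^{p-1}(N^p\lambda^p+|G-V_i|^p)$. Since $\cM_\lambda g(y)\ge L\lambda^p\ge(2N\lambda)^p$, we conclude that
\[
\cM_\lambda\big(\mathbf 1_{7P_i}|G-V_i|^p\big)(y)\ge\lambda^p .
\]
Hence $|S\cap5P_i|\le C(n)\e|P_i|$ by \eqref{weak}. Because $z_i\in Q_3$ and $P_i\subset Q_1(z_i)$, we have $|P_i|\le2^{n+1}|P_i\cap Q_3|$. The sets $P_i\cap Q_3$ are disjoint, and they lie in $U(\lambda)$ by \eqref{stop}. Summing over $i$ proves \eqref{good}.

Now choose $\e=(2C_1K^{pq})^{-1}$. Put $\lambda_k=K^k\lambda_0$ and $x_k=\lambda_k^{pq}|U(\lambda_k)|<\infty$. By \eqref{good} and \eqref{weak},
\[
x_0\le C\lambda_0^{p(q-1)}E,\qquad
x_{k+1}\le\tfrac12x_k+C\lambda_k^{p(q-1)}\int_{\{h>\sigma\lambda_k^p/2\}}h .
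\]
Since $q>1$, the geometric sum $\sum_k\lambda_k^{p(q-1)}\mathbf 1_{\{h>\sigma\lambda_k^p/2\}}$ is at most $Ch^{q-1}$. Taking finite sums and absorbing, we obtain $\sum_kx_k\le2x_0+C\int h^q$. Finally, $g\le\cM_{\lambda_k}g$ almost everywhere, so
\[
\int_{Q_3}|G|^{pq}\le\lambda_0^{p(q-1)}E+\sum_{k\ge0}\lambda_{k+1}^{pq}|U(\lambda_k)|\le CE^{1+d(q-1)}+C\int h^q .\qedhere
\]
\end{proof}

\section{Approximation of the gradient}\label{approx}

\subsection{Bounded solutions on large cylinders}
The first lemma needs no regularity of $a$ in $z$.

\begin{lemma}\label{flat}
Given $\e,M>0$, there are $R\ge2$ and $\sigma_0\in(0,1]$, depending only on $n,p,\Lambda,\e,M$, with the following property. If $a\in\cS_s$ with $s\le1/R$, and $u$ solves \eqref{aux} in $Q_R$ with
\[
|u|\le M,\qquad\fint_{Q_R}|Du|^p\le1,\qquad\cD(Q_R)\le\sigma_0,
\]
then $\fint_{Q_1}|Du|^p\le\e$.
\end{lemma}

\begin{proof}
Let $v$ be given by Lemma~\ref{comp} with $P=Q_R$ and $b=a$. Then $|v|\le M$. Put $r=\min\{R,R^{2/p}\}$. The function $w(x,t)=v(rx,r^pt)$ is defined in $Q_1$, and solves the homogeneous equation with the field $r^{p-1}a(rx,r^pt,\xi/r)$. This field belongs to $\cS_{rs}$, and $rs\le1$. For large $R$, Theorem~\ref{holder} therefore gives
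\[
\theta:=\osc_{Q_2}v\le C_Mr^{-\gamma}.
\]
Test the equation for $v$ with $\varphi^p(v-v(0))$, where $\varphi\in C_0^\infty(Q_2)$ is a nonnegative cut-off equal to $1$ on $Q_1$. By \eqref{growth}, \eqref{mono} with $\xi=0$, and Young's inequality, we get the Caccioppoli estimate
\[
\int_{Q_1}|Dv|^p\le C(s^p+\theta^2+\theta^p).
\]
Fix $R$ so large that the right-hand side is at most $2^{-p}\e|Q_1|$. Lemma~\ref{comp}(ii) with $\eta=1$ and $E=2|Q_R|$ gives
\[
\int_{Q_1}|Du-Dv|^p\le\tau+C_{\tau,R}\,\sigma_0 .
\]
This is also at most $2^{-p}\e|Q_1|$ if we choose first $\tau$ and then $\sigma_0$ small. The lemma follows.
\end{proof}

\subsection{Freezing the coefficients}
The second lemma needs no bound on $u$.

\begin{lemma}\label{freeze}
There is $N=N(n,p,\Lambda)\ge1$, and for each $\e>0$ there is $\delta_0=\delta_0(n,p,\Lambda,\e)\in(0,1]$, with the following property. Let $a,b\in\cS$, with $b$ independent of $x$, satisfy
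\[
|a(z,\xi)-b(t,\xi)|\le\Theta(z)(1+|\xi|^{p-1}),\qquad\fint_{Q_2}\Theta\le\delta_0 .
\]
If $u$ solves \eqref{aux} in $Q_2$ with $\fint_{Q_2}|Du|^p\le1$ and $\cD(Q_2)\le\delta_0$, then there is $V:Q_1\to\R^n$ with $|V|\le N$ and $\fint_{Q_1}|Du-V|^p\le\e$.
\end{lemma}

\begin{proof}
By \eqref{growth} we may assume $\Theta\le C$. Let $j\ge1$ be an integer to be chosen. Cut $B_2\times(-4,-3)$ into $j$ slabs of height $1/j$. One of them, say $\Sigma=B_2\times(t_0,t_0+1/j)$, satisfies
\[
\int_\Sigma(1+|Du|^p)\le2|Q_2|/j .
\]
Let $v$ and $m=u-v$ be given by Lemma~\ref{comp} on $P=B_2\times(t_0,4)$. Part (i), with $T=4$ and with $T=t_0+1/j$, gives
\begin{equation}\label{two}
\int_P(1+|Dv|^p+|Dm|^p)\le C,\qquad
\int_\Sigma(1+|Dv|^p+|Dm|^p)\le C\Big(\frac1j+\delta_0\Big).
\end{equation}
For $z\in Q_1$ we have $Q_1(z)\subset P$. Hence Theorem~\ref{lip} gives $|Dv|\le N$ on $Q_1$, with $N=N(n,p,\Lambda)$. We take $V=Dv$.

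To estimate $Dm$, apply Lemma~\ref{comp}(ii) with $T=1$, $E=2|Q_2|$, and
\[
\eta(x)=\min\Big\{1,\ \Big(1+\frac{\log(2-|x|)}{j}\Big)_+\Big\}.
\]
This function equals $1$ on $B_1$, vanishes where $2-|x|\le e^{-j}$, and satisfies $|D\eta|\le j^{-1}(2-|x|)^{-1}$. By Hardy's inequality \eqref{hardy} and \eqref{two},
\[
\|mD\eta\|_{L^p(P)}\le C/j .
\]
It remains to bound the integral of $\eta\,|a(z,Dv)-b(t,Dv)|\,|Dm|$ over $P_1=B_2\times(t_0,1)$. By \eqref{two} and Young's inequality, the slab $\Sigma$ contributes at most $C(1/j+\delta_0)$. If $z\in P_1\setminus\Sigma$ and $\eta(x)>0$, then $Q_{e^{-j}}(z)\subset P$. So Theorem~\ref{lip} and \eqref{two} give $|Dv|\le C_j$ almost everywhere on this set, and its contribution is at most
\[
C_j\int_P\Theta\,|Dm|\le C_j\|\Theta\|_{L^{p'}(Q_2)}\le C_j\,\delta_0^{1/p'} .
\]
Altogether,
\[
\int_{Q_1}|Du-Dv|^p\le\tau+C_\tau\Big(\frac1j+C_j\,\delta_0^{1/p'}\Big).
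\]
Choose $\tau$, then $j$, then $\delta_0$ so that the right-hand side is at most $\e|Q_1|$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that the right-hand side of the estimate is finite. On $Q_4$ define
\[
h=|\F|^p+J^{\hat p-1}|f|^{\bar p'},\qquad J=\int_{Q_4}|f|^{\bar p'}.
\]
Since $\hat p>1$, every cylinder $Q\subset Q_4$ satisfies
\begin{equation}\label{hdom}
\int_Q|\F|^p+\Big(\int_Q|f|^{\bar p'}\Big)^{\hat p}\le\int_Qh .
\end{equation}
Moreover, H\"older's inequality gives $J^q\le|Q_4|^{q-1}\int_{Q_4}|f|^{\bar p'q}$. Hence, with $C=C(n,p,q)$,
\[
\int_{Q_4}h^q\le C\int_{Q_4}|\F|^{pq}+C\Big(\int_{Q_4}|f|^{\bar p'q}\Big)^{\hat p}.
\]
By Theorem~\ref{cond}, it is therefore enough to verify the approximation property for $(Du,h)$ with suitable constants.

\smallskip
\emph{Choice of constants.} Take $N$ from Lemma~\ref{freeze}, then $\e$ from Theorem~\ref{cond}, then $\delta_0$ from Lemma~\ref{freeze}. Set $\delta^p=\delta_0/2$. These numbers depend only on $n,p,q,\Lambda$.

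Let $c_n$ be the constant in Poincar\'e's inequality $\fint_B|w-w_B|\,dx\le c_n\rho\fint_B|Dw|\,dx$, where $B$ has radius $2\rho$ and $w_B$ is the mean of $w$. Fix $\kappa>0$ with $\omega(c_n\kappa)\le\delta_0/2$. Take $R$ and $\sigma_0$ from Lemma~\ref{flat} for $\e$ and $M=M_0/\kappa$. Finally, choose $\sigma>0$ so that
\begin{equation}\label{sigma}
(|Q_R|\sigma)^{1/p'}+(|Q_R|\sigma)^{1/(\bar p'\hat p)}\le\min\{\delta_0,\sigma_0\}.
\end{equation}

\smallskip
\emph{Rescaling.} Let $\bar z,\lambda,\rho$ be as in Definition~\ref{prop}, so that $Q^\lambda_{R\rho}(\bar z)\subset Q_1(\bar z)\subset Q_4$. The map $\Phi(x,t)=(\bar x+\rho x,\ \bar t+\lambda^{2-p}\rho^2t)$ sends $Q_r$ onto $Q^\lambda_{r\rho}(\bar z)$. The function $\tilde u=(u\circ\Phi)/(\lambda\rho)$ has gradient $\lambda^{-1}(Du)\circ\Phi$. It solves \eqref{aux} in $Q_R$ with
\[
a(z,\xi)=\lambda^{1-p}\A\big(\Phi(z),u(\Phi(z)),\lambda\xi\big),\qquad
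H=\lambda^{1-p}(|\F|^{p-2}\F)\circ\Phi,\qquad
\tilde f=\rho\lambda^{1-p}f\circ\Phi .
\]
Here $a\in\cS_{\mu/\lambda}$ and $\mu/\lambda\le1/R$. By \eqref{hyp}, the means of $|D\tilde u|^p$ over $Q_2$ and $Q_R$ are at most $1$. We have $\hat p(n+2-\bar p')=n+2$ and $\hat p\big((p-1)\bar p'+2-p\big)=2$. Thus a change of variables, followed by \eqref{hdom} and \eqref{hyp}, gives
\[
\int_{Q_R}|H|^{p'}+\Big(\int_{Q_R}|\tilde f|^{\bar p'}\Big)^{\hat p}
=\frac1{\lambda^2\rho^{n+2}}\bigg[\int_{Q^\lambda_{R\rho}(\bar z)}|\F|^p+\Big(\int_{Q^\lambda_{R\rho}(\bar z)}|f|^{\bar p'}\Big)^{\hat p}\bigg]\le|Q_R|\sigma .
\]
By \eqref{sigma}, the rescaled data satisfy $\cD(Q_R)\le\min\{\delta_0,\sigma_0\}$.

\smallskip
\emph{Case 1: $\lambda\rho>\kappa$.} Then $|\tilde u|\le M_0/\kappa$ in $Q_R$. Lemma~\ref{flat} gives $\fint_{Q_1}|D\tilde u|^p\le\e$, so we can take $V=0$.

\smallskip
\emph{Case 2: $\lambda\rho\le\kappa$.} Let $B=B_{2\rho}(\bar x)$ and $\bar u(t)=\fint_Bu(x,t)\,dx\in\overline\K$. Define
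\[
b(t,\xi)=\lambda^{1-p}\A_B\big(t',\bar u(t'),\lambda\xi\big),\qquad t'=\bar t+\lambda^{2-p}\rho^2t .
\]
Averaging in $x$ preserves \eqref{ell}, so $b\in\cS_{\mu/\lambda}$. Since $\lambda\ge1$, condition \eqref{mod} and the definition of $\Theta_B$ give, on $Q_2$,
\[
|a(z,\xi)-b(t,\xi)|\le\Theta(z)(1+|\xi|^{p-1}),\qquad\Theta=\big(\omega(|u-\bar u|)+\Theta_B\big)\circ\Phi .
\]
We use Jensen's inequality, Poincar\'e's inequality on each time slice, \eqref{hyp}, and the fact that $\bar z\in Q_3$, to get
\[
\fint_{Q_2}\Theta\le\omega\Big(c_n\rho\fint_{Q^\lambda_{2\rho}(\bar z)}|Du|\Big)+[\A]\le\omega(c_n\kappa)+\delta^p\le\delta_0 .
\]
Lemma~\ref{freeze} now provides $\tilde V$ with $|\tilde V|\le N$ and $\fint_{Q_1}|D\tilde u-\tilde V|^p\le\e$. We take $V=\lambda\tilde V\circ\Phi^{-1}$.

\smallskip
In both cases $|V|\le N\lambda$ and $\fint_{Q^\lambda_\rho(\bar z)}|Du-V|^p\le\e\lambda^p$. Hence $(Du,h)$ has the approximation property with constants $(N,\e,R,\sigma)$, and Theorem~\ref{cond} completes the proof.
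\end{proof}

\end{document}
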